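\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{question}{Question}
\newtheorem*{question*}{Question}
\newtheorem{example}{Example}

\newcommand{\side}{\operatorname{side}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Rigidity of invariant Knaster continua]{Rigidity of Knaster continua\\invariant under plane homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54F15, 37E30; Secondary 54C25, 37B45}
\keywords{Plane embeddings; Knaster continuum; horseshoe; attractor; accessible point}

\begin{abstract}
We prove that, up to equivalence, the Knaster bucket-handle continuum has exactly two plane embeddings under which its shift homeomorphism extends to the plane.  This answers a question of Boyland.  More generally, we show that if a plane homeomorphism has positive entropy on an invariant Knaster continuum, then the continuum is the inverse limit of a single tent map $T_m$, its embedding belongs to a countable list, and only finitely many of its composants contain accessible points.  For every $m \geq 3$, infinitely many inequivalent embeddings occur.
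\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the extent to which the dynamics on a continuum determines its position in the plane.  Two embeddings $\Omega_1,\Omega_2 \colon X \to \mathbb{R}^2$ are called \emph{equivalent} if $\Omega_2 = H \circ \Omega_1$ for some plane homeomorphism $H$.  A homeomorphism $h$ of $X$ \emph{extends} under an embedding $\Omega$ if $H \circ \Omega = \Omega \circ h$ for some plane homeomorphism $H$.  Barge and Martin \cite{barge-martin} showed that the inverse limit of any interval map has an embedding under which the shift extends, with the inverse limit as a global attractor.  The problem is to find all embeddings under which it extends.

The basic case is the bucket-handle continuum, the inverse limit of the full tent map, which is the attractor of Smale's horseshoe \cite{barge}.  It has uncountably many inequivalent plane embeddings \cite{mayer}.  The shift is known to extend under two of them, called the \emph{standard} embeddings.  The extension preserves orientation for one \cite{brucks-diamond} and reverses it for the other \cite{bruin}.

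\begin{question*}[Boyland; see \cite{anusic-hoehn}]
Suppose that a bucket-handle continuum is the global attractor of a plane homeomorphism which acts on it as the shift.  Must its embedding be equivalent to a standard one?
\end{question*}

Boyland, de Carvalho and Hall \cite{boyland-carvalho-hall} raised the extension problem for inverse limits of tent maps in general.  Anu\v{s}i\'{c} and \v{C}in\v{c} \cite{anusic-cinc} proved that, within the explicit family of embeddings constructed in \cite{anusic-bruin-cinc}, the shift extends only under the standard ones.  In the other direction, Anu\v{s}i\'{c} and Hoehn \cite{anusic-hoehn} constructed non-standard embeddings of the bucket-handle continuum under which a power of the shift extends.

We answer Boyland's question affirmatively in Theorem~\ref{thm:rigidity}.  No regularity is required of the embedding, and the continuum need not be an attractor.  In fact, any Knaster continuum on which a plane homeomorphism acts with entropy $\log 2$ is a standardly embedded bucket-handle continuum (Corollary~\ref{cor:log2}).

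We also determine which Knaster continua can be invariant under a plane homeomorphism acting on them with positive entropy.  By Theorem~\ref{thm:which}, these are just the inverse limits $K_m$ of a single $m$-tent map, and the shift on $K_m$ then extends as well.  Theorem~\ref{thm:finite} shows that there are only countably many such embeddings, and that each has only finitely many composants containing accessible points.  By contrast, any countable set of composants of a Knaster continuum can be made accessible by some embedding \cite{anusic-hoehn}.  Question~2 of \cite{anusic-hoehn} asks for a Knaster attractor with infinitely many accessible composants; we conclude that there is none with positive entropy.  Finally, Example~\ref{ex:many} shows that the rigidity is special to $m = 2$.  For each $m \geq 3$, the shift on $K_m$ extends under infinitely many inequivalent embeddings.  In particular, so does the square of the shift on the bucket-handle continuum.

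Our method is to replace an embedding by the left-to-right order it induces on nearby parallel arcs.  Such orders are used in \cite{brucks-diamond,bruin,anusic-bruin-cinc} to construct particular embeddings.  Here we extract one from an arbitrary embedding, and prove that it determines the embedding.  When the shift extends, the order is self-similar, and is described by finitely many rules for shuffling bundles of arcs together.  For $m = 2$, transitivity forces one of these shuffles to be trivial, and the folding near the endpoint then forces all of them to be trivial.

Section~\ref{sec:prelim} fixes notation.  In Section~\ref{sec:laps} we construct the order and classify embeddings by it (Proposition~\ref{prop:classify}).  Section~\ref{sec:homeos} reduces general homeomorphisms to shifts, and Section~\ref{sec:self-similar} treats the resulting self-similar orders.  The rigidity theorem and the examples are in Section~\ref{sec:bucket}, and we close with some remarks and questions.

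\section{Preliminaries}
\label{sec:prelim}

We write $I = [0,1]$ and identify $\mathbb{R}^2$ with $\mathbb{C}$.  For a plane homeomorphism $H$, put $\varepsilon(H) = 1$ if $H$ preserves orientation, and $\varepsilon(H) = -1$ otherwise.  A point $x$ of a plane continuum $X$ is \emph{accessible} if some arc meets $X$ in $x$ alone.  A \emph{crosscut} of $X$ is an arc which meets $X$ exactly in its two endpoints.  A family of sets is \emph{null} if, for each $\delta > 0$, only finitely many of them have diameter greater than $\delta$.

For $m \geq 2$, the \emph{$m$-tent map} $T_m \colon I \to I$ takes the value $0$ at $\frac{j}{m}$ for even $j$ and the value $1$ for odd $j$, and is linear in between.  A \emph{Knaster continuum} is a space of the form
\[ K = \{\langle x_0,x_1,\ldots \rangle : x_i \in I \textrm{ and } T_{m_{i+1}}(x_{i+1}) = x_i \textrm{ for all } i \geq 0\} ,\]
where all $m_i \geq 2$.  It has one or two endpoints, one of which is $\langle 0,0,\ldots \rangle$.  It is indecomposable, so it has uncountably many disjoint composants, each connected and dense.  Consequently, every subset of $K$ which contains a composant is connected.  We will use the following result of D\c{e}bski and Tymchatyn \cite[Lemma~A]{debski-tymchatyn}: if a point of a plane Knaster continuum is accessible and is not an endpoint, then its whole composant is accessible.

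When all $m_i$ equal $m$, we write $K_m$ for $K$.  The \emph{shift} on $K_m$ is
\[ \sigma(\langle x_0,x_1,\ldots \rangle) = \langle T_m(x_0),x_0,x_1,\ldots \rangle .\]
The \emph{bucket-handle continuum} is $K_2$, and it has one endpoint.  Since $T_{2^k} = T_2^k$, the shift on $K_{2^k}$ is conjugate to $\sigma^k$ on $K_2$.

Let $C = \prod_{i \geq 1} \{0,\ldots,m_i-1\}$.  For $a \in C$ and $y \in I$, let $L_a(y)$ be the point of $K$ with $x_0 = y$ and $x_i \in [\frac{a_i}{m_i},\frac{a_i+1}{m_i}]$ for all $i \geq 1$.  The arc $L_a$, oriented by $y$, is a \emph{lap}.  The map $\langle y,a \rangle \mapsto L_a(y)$ is a continuous surjection, and it maps $(0,1) \times C$ homeomorphically onto an open subset of $K$.  For $e \in \{0,1\}$, write $a \sim_e b$ if $L_a(e) = L_b(e)$.

The \emph{cylinder} $[w]$ consists of all elements of $C$ beginning with the word $w$.  It is an \emph{$N$-cylinder} if $w$ has length $|w| = N$.  A statement about pairs holds \emph{near the diagonal} if, for some $N$, it holds for all pairs of distinct points in a common $N$-cylinder.  Juxtaposition denotes concatenation.

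In $K_m$ we have
\begin{equation}
\label{eq:shift}
\sigma(L_a(y)) = L_{ia}(T_m(y)) \quad \textrm{for } y \in \left[ \tfrac{i}{m},\tfrac{i+1}{m} \right] .
\end{equation}
It follows that the following list describes all relations $\sim_e$ between distinct points:
\begin{itemize}
\item $(i-1)a \sim_e ia$ for $0 < i < m$, where $e = T_m(\frac{i}{m})$;
\item $0a \sim_0 0b$ when $a \sim_0 b$; and
\item $(m-1)a \sim_e (m-1)b$ when $a \sim_1 b$, where $e = T_m(1)$.
\end{itemize}

\section{Laps and plane embeddings}
\label{sec:laps}

In this section $K$ is any Knaster continuum.  We first make precise what it means for an arc to run on the left of a nearby arc.

Let $\alpha,\beta \colon I \to \mathbb{C}$ parameterize disjoint oriented arcs.  Choose a continuous argument $\theta(s,t)$ of $\beta(t) - \alpha(s)$ on $I^2$, and put
\[ \omega(\alpha,\beta) = \frac{\theta(1,0) - \theta(0,1)}{\pi} .\]
This number does not depend on the choices made.  Let $\side(\alpha,\beta)$ be its sign, which changes when both orientations are reversed.  Oriented arcs are said to \emph{converge} if suitable increasing parameterizations converge uniformly.

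\begin{lem}
\label{lem:side}
Let $\alpha_n$ and $\beta_n$ be disjoint oriented arcs, with both sequences converging to an oriented arc $\gamma$.  Then each of the following holds for all large $n$.
\begin{enumerate}
\item Given a plane homeomorphism $H$, we have
\[ \side(H\alpha_n,H\beta_n) = \varepsilon(H) \side(\alpha_n,\beta_n) \neq 0 .\]
\item Given subarcs $\alpha_n' \subseteq \alpha_n$ and $\beta_n' \subseteq \beta_n$ which converge, with their induced orientations, to the same subarc of $\gamma$, we have $\side(\alpha_n',\beta_n') = \side(\alpha_n,\beta_n)$.
\item Suppose that $\gamma = [u,v] \subset \mathbb{R}$ and $u < c' < c < v$.  Let $\alpha_n' \subseteq \alpha_n$ and $\beta_n' \subseteq \beta_n$ be subarcs which start in $\{\re z \leq c'\}$, lie in $\{\re z \leq c\}$, and end on the line $\re z = c$.  Then $\side(\alpha_n,\beta_n) = 1$ if and only if $\beta_n'$ ends above $\alpha_n'$.
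\end{enumerate}
\end{lem}

\begin{proof}
The vectors $\beta_n(1) - \alpha_n(0)$ and $\beta_n(0) - \alpha_n(1)$ converge to opposite non-zero vectors.  So for large $n$, $\omega(\alpha_n,\beta_n)$ is within $\frac{1}{2}$ of an odd integer $\nu_n$.  The same holds uniformly along any given isotopy of the plane, so by continuity the isotopy does not change $\nu_n$ for large $n$.  Complex conjugation changes its sign.  Every plane homeomorphism $H$ is isotopic to the identity or to conjugation, hence $H$ multiplies $\nu_n$ by $\varepsilon(H)$.  This proves (1).  By the Schoenflies theorem for arcs, we may now assume that $\gamma = [u,v]$.

For (3), let $\alpha_n' = \alpha_n([s_1,s_0])$ and $\beta_n' = \beta_n([t_1,t_0])$.  Move $\langle s,t \rangle$ along the polygonal path
\[ \langle 0,1 \rangle \to \langle s_1,t_0 \rangle \to \langle s_0,t_0 \rangle \to \langle s_0,t_1 \rangle \to \langle 1,0 \rangle .\]
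The real part of $\beta_n(t) - \alpha_n(s)$ is at least $c - c' - o(1)$ on the first segment, and is non-negative on the second.  Similarly, it is non-positive on the last two.  Thus the argument starts near $0$, equals $\pm\frac{\pi}{2}$ at $\langle s_0,t_0 \rangle$, and ends near $\pm\pi$ with the same sign.  This proves (3).

For (2), with the same notation for the subarcs, $\beta_n(t) - \alpha_n(s)$ has positive real part along the segment from $\langle 0,1 \rangle$ to $\langle s_1,t_0 \rangle$, and negative real part along the segment from $\langle 1,0 \rangle$ to $\langle s_0,t_1 \rangle$.  So passing to the subarcs does not change $\nu_n$.
\end{proof}

\begin{defn}
Let $\Omega$ be a plane embedding of $K$, and let $J = [\frac{1}{4},\frac{3}{4}]$.  For distinct $a,b \in C$, put
\[ \ell(a,b) = \ell_\Omega(a,b) = \side(\Omega L_a(J),\Omega L_b(J)) ,\]
and write $a \prec b$ if $\ell(a,b) = 1$.
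\end{defn}

By Lemma~\ref{lem:side}(2) and compactness of $C$, replacing $J$ by another closed interval in $(0,1)$ does not change $\ell$ near the diagonal.  To \emph{straighten} a lap $L_a$ is to compose $\Omega$ with an orientation-preserving plane homeomorphism so that $\Omega L_a(y) = y$ for all $y \in I$.  By Lemma~\ref{lem:side}(1), this does not change $\ell$ near the diagonal either.

\begin{lem}
\label{lem:order}
For all sufficiently large $N$, the following hold.
\begin{enumerate}
\item On each $N$-cylinder, $\prec$ is a strict linear order, and $\ell$ is a locally constant function with values $\pm 1$ on pairs of distinct points.
\item If $a,a',b,b' \in [0^N]$ are distinct, $a \sim_0 a'$, and $b \sim_0 b'$, then
\[ \ell(a,b) - \ell(a',b) - \ell(a,b') + \ell(a',b') = 0 .\]
\end{enumerate}
\end{lem}

\begin{proof}
Straighten a lap $L_c$.  By Lemma~\ref{lem:side}(3), the points of $C$ close enough to $c$ are ordered by the height at which their laps first meet the line $\re z = \frac{1}{2}$.  For such points $\omega$ is continuous and non-zero, so its sign is locally constant.  Compactness gives (1).

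For (2), take $c = 0^\infty$.  The initial parts of the laps of $a$ and $a'$, up to this line, form an arc in the half-plane $\re z \leq \frac{1}{2}$ with both ends on the line.  The laps of $b$ and $b'$ give a second such arc, disjoint from the first.  Hence $b$ lies between $a$ and $a'$ if and only if $b'$ does, which is the stated equation.
\end{proof}

Fix such an $N$.  By (1) and compactness, the order topology on each $N$-cylinder is its given topology.  So, as an ordered space, each $N$-cylinder is a copy of the middle-thirds Cantor set.  A \emph{gap} is a pair of consecutive points in an $N$-cylinder.  The gaps are pairwise disjoint and form a null family.  The least and greatest points of a cylinder of length at least $N$ are its \emph{extreme points}.

\begin{lem}
\label{lem:crosscuts}
Let $y \in (0,1)$.
\begin{enumerate}
\item If $\Omega L_a(y)$ is accessible, then $a$ is an extreme point of some cylinder.
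\item For all but finitely many gaps $g = \{a,b\}$, there is a crosscut $Q_{g,y}$ from $\Omega L_a(y)$ to $\Omega L_b(y)$ with the following property: any crosscut whose interior meets $Q_{g,y}$, and whose diameter is at most that of $Q_{g,y}$, has both endpoints in $\Omega L_a((0,1)) \cup \Omega L_b((0,1))$.  These crosscuts may be chosen to form a null family.
\end{enumerate}
\end{lem}

\begin{proof}
Consider sequences $a_n \prec b_n$ converging to a point $c \in C$, and straighten $L_c$.  Let $\rho = \frac{1}{2}\min\{y,1-y\}$, and put
\[ S = \{z : |\re z - y| \leq \rho\} \quad \textrm{and} \quad S' = \{z : |\re z - y| \leq \tfrac{\rho}{2}\} .\]
For large $n$, choose subarcs $\alpha_n$ of $\Omega L_{a_n}$ and $\beta_n$ of $\Omega L_{b_n}$ which cross $S$ from left to right and meet $\partial S$ only at their ends.  With two vertical segments, they bound a Jordan domain $W_n$.  Its closure lies in the convex hull of its boundary, and so approaches the segment $[y-\rho,y+\rho]$.

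For (1), suppose that $a$ is not an extreme point of any cylinder.  Then we may take $c = a$ and $a_n \prec a \prec b_n$.  By Lemma~\ref{lem:side}(3), $y \in W_n$ for large $n$.  A short arc meeting $\Omega(K)$ only at $y$ would lie in all these $W_n$, hence in $[y-\rho,y+\rho] \subset \Omega(K)$.  So no such arc exists.

For (2), it suffices by compactness to treat a sequence of distinct gaps $\{a_n,b_n\}$ converging to a point $c$, and to find crosscuts with the stated property whose diameters tend to $0$.

We claim that $W_n \cap S'$ is disjoint from $\Omega(K)$ for large $n$.  Otherwise, along a subsequence, some lap $\Omega L_{c_n}$ meets it, and necessarily $c_n \to c$.  The laps of $a_n$ and $b_n$ converge uniformly to $\Omega L_c$, so they meet $S'$ only in $\alpha_n$ and $\beta_n$.  Hence $c_n \notin \{a_n,b_n\}$.  Following $\Omega L_{c_n}$ in both directions until it reaches $\partial S$, we obtain an arc which crosses $W_n$ from left to right.  Lemma~\ref{lem:side}(3) gives $a_n \prec c_n \prec b_n$, which is impossible for a gap.

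The line $\re z = y$ contains a segment which joins $\alpha_n$ to $\beta_n$ through $W_n$.  Prolong it along $\alpha_n$ and $\beta_n$ to the points $\Omega L_{a_n}(y)$ and $\Omega L_{b_n}(y)$.  The resulting arc has diameter tending to $0$.  Pushing its interior slightly into $W_n$ gives a crosscut.  Any sufficiently small crosscut whose interior meets this one lies in $S'$ and has its interior in $W_n$, so its endpoints are on $\alpha_n \cup \beta_n$.  The straightening homeomorphism and its inverse are uniformly continuous on compact sets, so the conclusion holds in the original coordinates.
\end{proof}

By (1) and the result of \cite{debski-tymchatyn} quoted above, only countably many composants of $\Omega(K)$ contain accessible points.

We can now classify the plane embeddings of $K$.  The last step below follows Whyburn's treatment of the Sierpi\'{n}ski curve \cite{whyburn1958}, in which complementary domains are recognized by their non-separating boundaries.

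\begin{prop}
\label{prop:classify}
Let $\Omega_1$ and $\Omega_2$ be plane embeddings of $K$, and let $\varepsilon = \pm 1$.  There is a plane homeomorphism $H$ with $\Omega_2 = H \circ \Omega_1$ and $\varepsilon(H) = \varepsilon$ if and only if $\ell_{\Omega_2} = \varepsilon \ell_{\Omega_1}$ near the diagonal.
\end{prop}

\begin{proof}
Necessity follows from Lemma~\ref{lem:side}(1).  For sufficiency it is then enough to construct $H$, since its orientation is forced.  Choose $N$ so that Lemma~\ref{lem:order} holds for both embeddings and $\ell_{\Omega_2} = \varepsilon \ell_{\Omega_1}$ on $N$-cylinders.  The two embeddings then have the same gaps.

\medskip
\noindent \textbf{Step 1.}
We add crosscuts to both continua.  Enumerate the rationals of $(0,1)$ as $y_1,y_2,\ldots$, and let $Q^i_{g,y}$ be the crosscuts which Lemma~\ref{lem:crosscuts} gives for $\Omega_i$.  For each $k$, all but finitely many gaps $g$ have this property: for $i = 1,2$, the crosscuts $Q^i_{g,y_1},\ldots,Q^i_{g,y_k}$ are defined, are pairwise disjoint, and have diameter less than $\frac{1}{k}$.  Choose integers $k(g) \geq 0$, tending to infinity with $g$, so that the property holds with $k = k(g)$ whenever $k(g) > 0$.  Put
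\[ X_i = \Omega_i(K) \cup \bigcup_g \bigcup_{j \leq k(g)} Q^i_{g,y_j} .\]
The added crosscuts form a null family.  Those belonging to different gaps are disjoint, by the property in Lemma~\ref{lem:crosscuts}(2) applied to the larger of the two.  Hence $X_i$ is a continuum, and $\Omega_2 \circ \Omega_1^{-1}$ extends to a homeomorphism $f \colon X_1 \to X_2$ which matches corresponding crosscuts.

\begin{claim}
\label{claim:peano}
Each $X_i$ is locally connected and has no cut point.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:peano}]
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:peano})}
Let $\delta > 0$.  Divide $I$ into finitely many short intervals, and choose a rational in the interior of each.  Cut the $N$-cylinders at finitely many gaps into order intervals of small diameter.  Include among the cuts every gap which lacks a crosscut at one of the chosen rationals.

Let $V$ be one of these order intervals, and let $J'$ be one of the short intervals, with chosen rational $y$.  The arcs $\Omega_i L_a(J')$, $a \in V$, together with the crosscuts $Q^i_{g,y}$, $g \subset V$, form a connected set.  Indeed, any partition of $V$ into two non-empty closed sets separates the members of some gap.  If the subdivisions are fine enough, these finitely many sets have diameter less than $\delta$.  Attach each remaining crosscut of diameter less than $\delta$ to a set which it meets, and subdivide the finitely many others.  This expresses $X_i$ as a finite union of connected sets of diameter less than $3\delta$.  By Sierpi\'{n}ski's criterion, $X_i$ is locally connected.

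No point separates $K$, and each crosscut is attached at both ends, so $X_i$ has no cut point.
\end{proof}

\noindent \textbf{Step 2.}
We extend $f$ over the \emph{faces} of $X_1$, that is, its complementary components in the sphere.  The faces of a locally connected continuum without cut points are Jordan domains, and they form a null family \cite[Chapter~VI, \S 2]{whyburn1942}.

\begin{claim}
\label{claim:faces}
A simple closed curve $\Gamma \subset X_i$ bounds a face if and only if $X_i \smallsetminus \Gamma$ is connected.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:faces}]
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:faces})}
If $X_i \smallsetminus \Gamma$ is connected, then it lies on one side of $\Gamma$, and the other side is a face.

Conversely, let $\Gamma$ bound a face $U$.  All points of $\Gamma \cap \Omega_i(K)$ are accessible points of $\Omega_i(K)$.  So $\Omega_i(K) \smallsetminus \Gamma$ contains a composant, and is connected.  An added crosscut $Q$ either lies in $\Gamma$ or has interior disjoint from $\Gamma$.  It remains to show that, in the latter case, $Q$ has an endpoint outside $\Gamma$.

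Suppose that both endpoints are on $\Gamma$, and join them through $U$.  Together with $Q$, this gives a simple closed curve which meets $\Omega_i(K)$ in just two points.  The rest of $\Omega_i(K)$ is connected, so it lies on one side of this curve.  The two open arcs of $\Gamma$ between these points lie on opposite sides.  One of them therefore misses $\Omega_i(K)$, and must be the interior of another added crosscut with the same endpoints as $Q$.  This contradicts disjointness of the crosscuts.
\end{proof}

Thus $f$ induces a bijection between the faces of $X_1$ and those of $X_2$.  Extend $f$ over each face by the Schoenflies theorem.  The result is a bijection of the sphere, and it is continuous because both families of faces are null.  Finally, $\Omega_2(K)$ is arc-like and so does not separate the sphere.  We may therefore compose with a homeomorphism supported in its complement so that $\infty$ is fixed.  This gives $H$.
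\end{proof}

\section{Homeomorphisms of Knaster continua}
\label{sec:homeos}

The Knaster continuum $K$ is a quotient of the solenoid
\[ \Sigma = \{\langle z_0,z_1,\ldots \rangle : z_i \in \mathbb{R}/2\mathbb{Z} \textrm{ and } m_{i+1}z_{i+1} = z_i \textrm{ for all } i \geq 0\} .\]
The quotient map $\Pi \colon \Sigma \to K$ replaces each coordinate by its distance to $0$, and its fibers are the sets $\{x,-x\}$.  At most two points satisfy $2x = 0$.  We regard $\mathbb{R}$ as a subgroup of $\Sigma$ through the injection $t \mapsto \langle t,\frac{t}{m_1},\frac{t}{m_1m_2},\ldots \rangle$.

Let $G$ be the subgroup on which $z_0 = 0$.  The paths $y \mapsto \Pi(c+y)$, $c \in G$, are exactly the laps, and in this section we use them to identify $C$ with $G$.  The $\sim_e$-class of $c$ is then $\{c,-c-2e\}$.  We have $G \cap \mathbb{R} = 2\mathbb{Z}$, and $G \cong \prod_r G_r$, where $r$ runs over the primes.  Here $G_r$ is the group of $r$-adic integers if $r$ divides infinitely many $m_i$, and is a finite cyclic $r$-group otherwise.

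We use the following description, due to Kwapisz \cite{kwapisz}.  Each homeomorphism $h$ of $K$ which fixes $\Pi(0)$ lifts to a homeomorphism of $\Sigma$ of the form
\[ \tilde{h}(x) = \lambda x + \varphi(x) .\]
Here $\varphi \colon \Sigma \to \mathbb{R}$ is continuous, $\lambda = \frac{p}{q}$ is a positive rational in lowest terms, and each prime factor of $pq$ divides infinitely many $m_i$.  The topological entropy of $h$ is $\log \max\{p,q\}$.  We call $\lambda$ the \emph{degree} of $h$.  Multiplication by $\lambda$ is an automorphism of $\Sigma$, and we denote the induced homeomorphism of $K$ by $h_\lambda$.  On $K_m$ we have $h_m = \sigma$.

\begin{lem}
\label{lem:degree}
Let $h$ be a homeomorphism of $K$ which fixes $\Pi(0)$ and has degree $\lambda$.  If $h$ extends under $\Omega$, then so does $h_\lambda$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:classify}, it suffices to show that $\ell_{\Omega h} = \ell_{\Omega h_\lambda}$ near the diagonal.  Consider sequences $c_n \neq d_n$ in $G$ converging to $c$.  Write $\tilde{h}(c+t) = \lambda c + \psi(t)$, where $\psi(t) = \lambda t + \varphi(c+t)$.  Since $\psi$ is injective and $\varphi$ is bounded, $\psi$ is increasing.  The same applies with $c_n$ or $d_n$ in place of $c$.

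The line $c + \mathbb{R}$ contains at most one point $x = c + t_0$ with $2x = 0$.  If there is one, then $t_0$ is an integer, so $t_0 \notin J$.  Both $\tilde{h}$ and multiplication by $\lambda$ fix $0$ and permute the one-point fibers of $\Pi$, so both fix $x$.  Thus $\psi(t_0) = \lambda t_0$, and $\psi(J)$ and $\lambda J$ lie on the same side of this number.  In all cases, there is a closed interval $J'$, containing $\psi(J) \cup \lambda J$ in its interior, such that $\lambda c + J'$ contains no point $x$ with $2x = 0$.

The arc $\lambda c + J'$ is then disjoint from its negative, so $\Pi$ is injective on a neighborhood of it.  For large $n$, the arcs $\lambda c_n + J'$ and $\lambda d_n + J'$ are disjoint, because $0 \neq c_n - d_n \to 0$ and a bounded interval of $\mathbb{R}$ contains only finitely many points of $G$.  Their images under $\Omega \circ \Pi$ converge to a common arc.  They contain, with the induced orientations, the two pairs of arcs which define $\ell_{\Omega h}(c_n,d_n)$ and $\ell_{\Omega h_\lambda}(c_n,d_n)$.  By Lemma~\ref{lem:side}(2), these values agree for large $n$.
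\end{proof}

\begin{thm}
\label{thm:which}
Let $\Omega$ be a plane embedding of a Knaster continuum $K$, and suppose that a homeomorphism $h$ of $K$ with positive entropy extends under $\Omega$.  Then there are an integer $m \geq 2$ and a homeomorphism $\Psi \colon K_m \to K$ such that $\sigma$ extends under $\Omega \circ \Psi$.  If $h$ fixes the endpoints of $K$, then $m$ may be chosen so that $h$ has entropy $\log m$.
\end{thm}

\begin{proof}
Replacing $h$ by $h^2$ if necessary, assume that $h$ fixes the endpoints.  Let $\lambda = \frac{p}{q} \neq 1$ be its degree, and put $\mu = \lambda^2$.  By Lemma~\ref{lem:degree}, $h_\lambda$ extends, so $h_\mu$ has an orientation-preserving extension.

For $c \in q^2G$ we have $\mu c \in G$, and $h_\mu(L_c(t)) = L_{\mu c}(\mu t)$ whenever $t,\mu t \in I$.  So by Lemma~\ref{lem:side}, there is an open subgroup $V = \prod_r V_r$ of $q^2G$ such that $V \cup \mu V$ is linearly ordered by $\prec$, and multiplication by $\mu$ preserves the order on $V$.  Since it also fixes $0$, we obtain:
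\begin{itemize}
\item[($\ast$)] If $x,\mu x,\ldots,\mu^n x \in V$ and $x \neq 0$, then these points form a monotone sequence on one side of $0$.
\end{itemize}

Let $W$ be the product of the groups $V_r$ with $r \nmid pq$.  On $W$, the number $\mu$ acts as an $r$-adic unit in each coordinate.  So $\mu W = W$ and every point of $W$ is recurrent.  A monotone recurrent orbit is constant, hence $(p^2 - q^2)W = 0$.  Since $W$ is procyclic, it is finite.  Therefore $\prod_{r \nmid pq} G_r$ is finite.

Suppose next that there are primes $r \mid p$ and $r' \mid q$.  Choose non-zero $c \in V_r$ and $d \in V_{r'}$.  The points
\[ x_j = \mu^j c + \mu^{j-2n} d, \quad 0 \leq j \leq 2n ,\]
lie in $V$ and satisfy $x_{j+1} = \mu x_j$.  As $n \to \infty$, we have $x_0 \to c$, $x_n \to 0$, and $x_{2n} \to d$.  By ($\ast$), $c$ and $d$ are on the same side of $0$, say $0 \prec c$ and $0 \prec d$.  But then $x_n \prec x_0$ and $x_n \prec x_{2n}$ for large $n$, contradicting monotonicity.

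Thus one of $p,q$ equals $1$.  Let $m$ be the other.  We have shown that the primes dividing infinitely many $m_i$ are exactly those dividing $m$, and that only finitely many other primes divide any $m_i$.  The character group of $\Sigma$ is the subgroup of $\mathbb{Q}$ generated by the numbers $\frac{1}{m_1 \cdots m_i}$, so it equals $\frac{1}{n}\mathbb{Z}[\frac{1}{m}]$ for some $n$.  Hence $\Sigma$ is isomorphic, as a topological group, to the solenoid of $K_m$.  An isomorphism commutes with multiplication by $-1$ and by $m$.  It therefore induces a homeomorphism $\Psi \colon K_m \to K$ which conjugates $\sigma$ to $h_m = h_\lambda^{\pm 1}$.
\end{proof}

\section{Self-similar orders}
\label{sec:self-similar}

From now on $K = K_m$, and we return to the description of $C$ by sequences of letters.

\begin{lem}
\label{lem:self-similar}
Let $\Omega$ be a plane embedding of $K_m$.  The shift has an extension $H$ with $\varepsilon(H) = \varepsilon$ if and only if, for each letter $i$,
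\begin{equation}
\label{eq:self-similar}
\ell(ia,ib) = \varepsilon (-1)^i \ell(a,b)
\end{equation}
near the diagonal.
\end{lem}

\begin{proof}
By \eqref{eq:shift}, $\sigma$ maps a subarc of $L_a((0,1))$ onto $L_{ia}(J)$.  The parameter interval of this subarc depends only on $i$, and orientation is preserved exactly when $i$ is even.  Hence $\ell_{\Omega\sigma}(a,b) = (-1)^i \ell_\Omega(ia,ib)$ near the diagonal.  Apply Proposition~\ref{prop:classify} to $\Omega$ and $\Omega \circ \sigma$.
\end{proof}

Whenever $\sigma$ extends, we take $N \geq 1$ so large that Lemma~\ref{lem:order} holds, and \eqref{eq:self-similar} holds for all distinct $a,b$ in a common $N$-cylinder.

\begin{thm}
\label{thm:finite}
For each $m \geq 2$, there are at most countably many inequivalent plane embeddings of $K_m$ under which $\sigma$ extends.  In each of them, only finitely many composants contain accessible points.
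\end{thm}

\begin{proof}
The pairs whose longest common initial word has length exactly $N$ form a compact set.  On this set $\ell$ is locally constant, so there are only countably many possibilities for its restriction.  By \eqref{eq:self-similar}, this restriction and $\varepsilon$ determine $\ell$ near the diagonal.  The first statement follows from Proposition~\ref{prop:classify}.

Let $E$ be the finite set of extreme points of $N$-cylinders, and let $\tau \colon C \to C$ delete the first letter.  For $n > N$, \eqref{eq:self-similar} shows that $\tau$ maps each $n$-cylinder monotonically onto an $(n-1)$-cylinder.  So it takes extreme points to extreme points.  A point of $E$ is also extreme in its $(N+1)$-cylinder, hence $\tau(E) \subseteq E$.

Suppose that $\Omega L_a(y)$ is accessible for some $y \in (0,1)$.  By Lemma~\ref{lem:crosscuts}(1), some iterate of $\tau$ takes $a$ into $E$.  Thus $a$ agrees, from some index on, with one of the finitely many periodic sequences in $E$.  If $\tau^n(a) = \tau^n(b) = c$, then $L_a$ and $L_b$ both lie in the arc $\sigma^n(L_c)$, and hence in one composant.  So these accessible points lie in finitely many composants.  By \cite[Lemma~A]{debski-tymchatyn}, any accessible point outside these composants is an endpoint of $K_m$.
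\end{proof}

For the rest of this section let $m = 2$, and suppose that $\sigma$ extends.  For a word $w = w_1 \cdots w_n$, put $\chi(w) = \prod_{j=1}^n \varepsilon(-1)^{w_j}$.

\begin{defn}
For a word $w$ of length at least $N$, the \emph{shuffle} at $w$ is the function $S_w \colon C \times C \to \{\pm 1\}$ given by
\[ S_w(a,b) = \chi(w) \, \ell(w0a,w1b) .\]
A function on $C \times C$ has \emph{depth at most $d$} if it depends only on the first $d$ letters of each argument.
\end{defn}

The shuffle records how $[w0]$ and $[w1]$ are interleaved, and it is constant exactly when one of them entirely precedes the other.  Each shuffle is locally constant on $C \times C$, so it has finite depth.  By \eqref{eq:self-similar}, $S_w$ depends only on the last $N$ letters of $w$.  In particular, there are finitely many shuffles.

\begin{lem}
\label{lem:one constant}
At least one shuffle is constant.
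\end{lem}

\begin{proof}
Let $|w| = N$, and suppose that $S_w$ is not constant.  Then there are a letter $i$ and a point $x \in [w] \smallsetminus [wi]$ such that $\ell(\cdot,x)$ is not constant on $[wi]$.  This function is locally constant on the compact set $[wi]$.  So there is a longest word $u$ beginning with $wi$ for which it is not constant on $[u]$.  It is then constant on $[u0]$ and on $[u1]$, with opposite values.  Thus $[u0]$ and $[u1]$ lie on opposite sides of $x$, and by transitivity $S_u$ is constant.
\end{proof}

\begin{lem}
\label{lem:all constant}
All shuffles are equal to the same constant.
\end{lem}

\begin{proof}
Let $d \geq 0$ be least such that all shuffles have depth at most $d$.  If $d \geq 1$, write $S \equiv S'$ to mean that $S - S'$ has depth at most $d-1$.  If $d = 0$, let it mean that $S = S'$.  In both cases $\equiv$ is an equivalence relation.

Put $v = 0^N1$.  We have $v0x \sim_0 v1x$ for every $x \in C$.  So for $x \neq x'$, Lemma~\ref{lem:order}(2) gives
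\[ \ell(v0x,v0x') + \ell(v1x,v1x') = \ell(v0x,v1x') - \ell(v0x',v1x) .\]
Take $x = z0a$ and $x' = z1b$, where $z$ is any word, possibly empty.  Since $\chi(v1z) = -\chi(v0z)$, this becomes
\[ S_{v0z}(a,b) - S_{v1z}(a,b) = \chi(0z) \left( S_v(z0a,z1b) - S_v(z1b,z0a) \right) .\]
On the right, at least one letter precedes each of $a$ and $b$.  So the right side has depth at most $d-1$ if $d \geq 1$, and vanishes if $d = 0$.  Hence
\[ S_{0^N10z} \equiv S_{0^N11z} \quad \textrm{for every word } z .\]

Now look at the last $N$ letters.  Taking $|z| = N-1$ and $|z| \leq N-2$ in turn, we see that $S_w \equiv S_{w'}$ whenever the words $w,w'$ of length $N$ differ by one of two moves: changing the first letter, or changing the letter immediately after the first $1$.  These moves connect all words of length $N$.  Indeed, by induction on $N$ they connect all words with a given last letter, and for $N \geq 2$ they join $0^{N-2}10$ to $0^{N-2}11$.

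Thus all shuffles are $\equiv$-equivalent.  One of them is constant by Lemma~\ref{lem:one constant}.  If $d \geq 1$, it follows that all have depth at most $d-1$, contrary to the choice of $d$.  So $d = 0$, and all shuffles are equal.
\end{proof}

\section{Plane embeddings of the bucket-handle continuum}
\label{sec:bucket}

\begin{thm}
\label{thm:rigidity}
For a plane embedding $\Omega$ of the bucket-handle continuum $K_2$, the following are equivalent:
\begin{enumerate}
\item Some homeomorphism of $K_2$ with entropy $\log 2$ extends under $\Omega$;
\item The shift extends under $\Omega$;
\item $\Omega$ is equivalent to one of the two standard embeddings.
\end{enumerate}
The two standard embeddings are not equivalent to each other.
\end{thm}

\begin{proof}
Every homeomorphism of $K_2$ fixes the endpoint.  If its entropy is $\log 2$, then its degree is $2$ or $\frac{1}{2}$.  So (1) implies (2) by Lemma~\ref{lem:degree}.  The shift has entropy $\log 2$ and extends under the standard embeddings \cite{brucks-diamond,bruin}, so (3) implies (1).

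Suppose that (2) holds, with an extension of orientation $\varepsilon$.  By Lemma~\ref{lem:all constant}, there is $\kappa = \pm 1$ such that
\[ \ell(w0a,w1b) = \kappa \, \chi(w) \]
for all $a,b \in C$ and all words $w$ of length at least $N$.  Since $\chi$ depends only on $\varepsilon$, the value of $\varepsilon$ determines $\ell$ near the diagonal up to sign.  By Proposition~\ref{prop:classify}, any two embeddings satisfying (2) with the same $\varepsilon$ are equivalent.  Each value of $\varepsilon$ is realized by a standard embedding, which proves (3).

Finally, replacing $\ell$ by $-\ell$ does not change $\varepsilon$ in \eqref{eq:self-similar}.  So the two standard embeddings are inequivalent.
\end{proof}

Any homeomorphism conjugate to the shift has entropy $\log 2$, so Theorem~\ref{thm:rigidity} answers Boyland's question.

\begin{cor}
\label{cor:log2}
Let $X \subset \mathbb{R}^2$ be a Knaster continuum, and let $H$ be a plane homeomorphism with $H(X) = X$.  If $H {\restriction}_X$ has entropy $\log 2$, then some plane homeomorphism carries $X$ onto one of the two standard bucket-handle continua.
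\end{cor}

\begin{proof}
The map $H^2 {\restriction}_X$ fixes the endpoints and has entropy $\log 4$.  By Theorem~\ref{thm:which}, $X$ is homeomorphic to $K_4$, and hence to $K_2$.  Apply Theorem~\ref{thm:rigidity}.
\end{proof}

We finish by showing that Theorem~\ref{thm:rigidity} has no analogue for larger $m$.

\begin{example}
\label{ex:many}
For each $m \geq 3$, there are infinitely many inequivalent plane embeddings of $K_m$ under which the shift extends to an orientation-preserving plane homeomorphism.  In particular, the same holds for each power $\sigma^n$, $n \geq 2$, of the shift on the bucket-handle continuum.
\end{example}

\begin{proof}
Define clopen subsets of $C$ by
\[ D_0 = [0] \cup [1] \quad \textrm{and} \quad D_{j+1} = [0] \cup 1(C \smallsetminus D_j) .\]
They are non-empty subsets of $D_0$.  They are distinct, since $D_{j+1}$ determines $D_j$ and $D_{j+1} \neq D_0$.  Fix $k \geq 0$, and partition $C$ into the three sets
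\[ D_{k+1}, \qquad M = 1D_k \cup 2D_k, \qquad R = C \smallsetminus (D_0 \cup 2D_k) .\]
Partition $C$ a second time into the following \emph{blocks}:
\[ 0D_{k+1}, \quad 0R, \quad 1R, \quad 0M, \quad 1(C \smallsetminus R), \quad [2], \; \ldots, \; [m-1] .\]
Let $\prec$ be the linear order in which the blocks appear as listed, and in which, on each block contained in $[i]$, deleting the first letter preserves the order for even $i$ and reverses it for odd $i$.  Distinct points reach different blocks after finitely many deletions, so this defines a signed lexicographic order.  Its sign function is locally constant on pairs of distinct points, and satisfies \eqref{eq:self-similar} near the diagonal with $\varepsilon = 1$.

\medskip
\noindent \textbf{Step 1.}
We show that no two $\sim_e$-classes are \emph{linked}; that is, we never have $a \prec b \prec a' \prec b'$ with $a \sim_e a'$ and $b \sim_e b'$.

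The set $D_0$ is an initial segment of $\prec$, being the union of the first five blocks.  If $D_j$ is an initial segment, then so is $D_{j+1}$, because it consists of the first four blocks and an initial segment of the fifth.  It follows that $D_0 \cup 2D_k$ is an initial segment too.  Thus $D_{k+1}$, $M$, $R$ are consecutive intervals.

Let $\prec'$ be the order which places $[0],\ldots,[m-1]$ one after another, and orders $[i]$ by a copy of $\prec$, reversed for odd $i$.  By the previous paragraph, $\prec$ is obtained from $\prec'$ by exchanging the adjacent intervals
\[ B = 0M \quad \textrm{and} \quad A = 0R \cup 1R .\]
The set $B$ is a union of $\sim_0$-classes and is an interval in both orders.  The two orders agree on $B$ and on its complement.  So two $\sim_0$-classes are linked for $\prec$ if and only if they are linked for $\prec'$.  The same argument with $A$ applies to $\sim_1$.

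For $\prec'$, the classes $\{(i-1)a,ia\}$ are nested and fill the interval $[i-1] \cup [i]$.  So two linked classes must both lie in $[0]$ or both lie in $[m-1]$, and deleting the first letter again gives two classes linked for $\prec$.  This cannot be repeated indefinitely, since the members of a two-point class differ in some letter.

\medskip
\noindent \textbf{Step 2.}
We draw $K_m$ in the plane, in the manner of \cite{brucks-diamond}.  Choose an increasing embedding $\xi$ of $\langle C,\prec \rangle$ in $[0,\frac{1}{4}]$.  Let $\xi_e(a)$ and $\delta_e(a)$ be the midpoint and half-length of the interval spanned by the $\xi$-image of the $\sim_e$-class of $a$.  These functions are continuous, by the description of the classes in Section~\ref{sec:homeos}.  Map $L_a$ onto the polygonal arc with vertices
\[ \langle -\delta_0(a),\xi_0(a) \rangle, \quad \langle 0,\xi(a) \rangle, \quad \langle 1,\xi(a) \rangle, \quad \langle 1+\delta_1(a),\xi_1(a) \rangle ,\]
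with the first coordinate an affine function of the parameter.  By Step 1, two such arcs meet only where the corresponding laps do.  This defines an embedding $\Omega_k$ of $K_m$ whose order is $\prec$.  By Lemma~\ref{lem:self-similar}, the shift has an orientation-preserving extension.

\medskip
\noindent \textbf{Step 3.}
Since $[2]$ is a block, $2^na \prec 2^nb$ if and only if $a \prec b$.  So if $\Omega_k$ and $\Omega_{k'}$ are equivalent, then by Proposition~\ref{prop:classify} their orders are equal or opposite on all of $C$.  They are not opposite, since $[0]$ precedes $[2]$ in both.  The order determines $B$, as the set of points of $[0]$ which follow some point of $[1]$.  Hence it determines $D_k$, and $k = k'$.
\end{proof}

\section{Discussion and questions}
\label{sec:discussion}

Theorems~\ref{thm:which} and \ref{thm:finite} show that a Knaster continuum with infinitely many accessible composants carries no positive-entropy dynamics coming from the plane.  Some hypothesis on the dynamics is needed here.  Any non-separating plane continuum is the global attractor of a homeomorphism which fixes it pointwise: one flows inward along external rays, with speed equal to the distance to the continuum.  Applied to the embeddings of \cite{anusic-hoehn}, this gives Knaster attractors with infinitely many accessible composants.

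Our bound on the number of accessible composants depends on the integer $N$, and so on the embedding.  In the dynamical examples of \cite{anusic-hoehn}, more accessible composants are obtained by increasing the entropy.

\begin{question}
For embeddings of $K_m$ under which the shift extends, is the number of composants containing accessible points bounded in terms of $m$ alone?
\end{question}

By Theorem~\ref{thm:rigidity}, if the shift on $K_2$ extends, then it has an extension for which the continuum is the global attractor.  We have not established this for $m \geq 3$, including for the embeddings of Example~\ref{ex:many}.

\begin{question}
If the shift on $K_m$ extends under $\Omega$, does it have an extension whose global attractor is $\Omega(K_m)$?
\end{question}

\end{document}
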